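\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\e}{\varepsilon}

\title{The Brezis--Nirenberg problem for the complex Hessian operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the complex $k$-Hessian equation with critical growth on strongly $k$-pseudoconvex domains in $\CC^n$, without symmetry assumptions. We determine when an arbitrarily small lower order term produces a mountain pass solution, and show that the critical dimensions are exactly $k<n<k(k+1)$.
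\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1\le k<n$, and let $\Omega\subset\CC^n$ be a strongly $k$-pseudoconvex domain (Definition \ref{def:domain}). Write $H_k(u)=\sigma_k(u_{i\bar j})\,dV$ for the complex Hessian operator, and put
\[
q=\frac{n(k+1)}{n-k}.
\]
For $k+1\le s<q$ and $\lambda>0$, this paper concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
H_k(u)=\big(|u|^{q-1}+\lambda|u|^{s-1}\big)\,dV&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
By a solution we mean a $k$-subharmonic function $u\in C(\overline\Omega)$ satisfying \eqref{eq:main} in the sense of measures. With $E(u)=\int_\Omega(-u)H_k(u)$, the associated functional on the finite energy class $\cE^1$ is
\[
J(u)=\frac{E(u)}{k+1}-\frac1q\int_\Omega|u|^q-\frac\lambda s\int_\Omega|u|^s.
\]
Let $\lambda_1$ be the infimum of $E(u)/\int_\Omega|u|^{k+1}$ over $\cE^1\setminus\{0\}$. Up to normalization, this is the {\bf first eigenvalue} of $H_k$ \cite{BZ}. We set $\Lambda=\lambda_1$ if $s=k+1$, and $\Lambda=\infty$ otherwise. For $0<\lambda<\Lambda$, the {\bf mountain pass level} is
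\[
c_\lambda=\inf_{u\in\cE^1\setminus\{0\}}\ \max_{t>0}J(tu).
\]
Every non-zero solution has $J(u)\ge c_\lambda$, and we call it a {\bf ground state} if equality holds.

The exponent $q$ is the one for which $E(u)/\|u\|_q^{k+1}$ is invariant under dilations, so \eqref{eq:main} lacks compactness. When $k=1$, it is the problem of Brezis--Nirenberg \cite{BN83}. For the real $k$-Hessian operator, Wang \cite{Wan94} proved the sharp Sobolev inequality, Chou--Geng--Yan \cite{CGY96} found the critical dimensions on the ball, and Chou--Wang \cite{CW01} developed the variational theory on general domains. An unpublished preprint also treats critical growth; see \cite[\S2.3]{STW07}.

The sharp real results rest on a reduction to radial functions by moving planes. This method does not apply to $H_k$ for $k\ge2$, because real reflections do not preserve the operator. Li \cite{Li16} identified the critical exponent through a Pohozaev identity, and obtained non-existence results and radial solutions, pointing to the unknown symmetry of solutions as the main difference from the real case. Symmetry has recently been shown for the mean field equation with $k=n$ \cite{CM26,DWZ26}. For $1<k<n$, we know of no earlier existence result at critical growth outside the radial class, and the Sobolev inequality appears in the literature only with exponents below $q$ \cite{AC20}.

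We solve the problem on all strongly $k$-pseudoconvex domains. The answer depends on the exponent
\[
s_*=q-\frac{k+1}k,
\]
which is larger than $k+1$ precisely when $n<k(k+1)$.

\begin{theorem}[Noncritical case]\label{thm:A}
Suppose that $n\ge k(k+1)$, or that $s>s_*$. Then \eqref{eq:main} has a ground state for every $\lambda\in(0,\Lambda)$.
\end{theorem}

We work with the min-max problem on the cone of admissible functions, as is done in \cite{CW01} and, for the complex Monge--Amp\`ere equation, in \cite{CLMZ26}. Compactness holds below an explicit level. To see this, we split the energy along level sets, which avoids any blow-up analysis. The hypotheses of Theorem \ref{thm:A} are exactly those under which a truncated bubble lies below that level. Our second result shows that they cannot be weakened.

\begin{theorem}[Critical case]\label{thm:B}
Suppose that $n<k(k+1)$ and $k+1\le s\le s_*$. Then there is $\lambda_*\in(0,\Lambda)$ such that:
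\begin{enumerate}
\item for $\lambda_*<\lambda<\Lambda$, problem \eqref{eq:main} has a ground state;
\item for $0<\lambda<\lambda_*$, it has no ground state.
\end{enumerate}
If moreover $s=k+1$ and $\Omega$ is strictly star-shaped, then \eqref{eq:main} has no non-zero solution at all for small $\lambda>0$.
\end{theorem}

In particular, when $\Omega$ is a ball and $s=k+1$, problem \eqref{eq:main} has a non-zero solution for every $\lambda\in(0,\lambda_1)$ if and only if $n\ge k(k+1)$. Thus $k<n<k(k+1)$ are the critical dimensions in the sense of Pucci--Serrin \cite{PS90}, whether or not solutions are radial.

Both theorems need the best Sobolev constant, and Theorem \ref{thm:B} also needs a remainder term of the kind introduced by Brezis--Lieb \cite{BL85}. We obtain these in Theorem \ref{thm:sob} from the fast diffusion equation, whose link with sharp inequalities is well known for the Laplacian \cite{DD02,CCL10}. We do not need this flow to preserve $k$-subharmonicity. Instead, we follow the energy of the $k$-subharmonic envelope, differentiating it in the manner of Berman--Boucksom \cite{BB10}. The sign of the derivative comes from an integral identity of Obata type \cite{Oba71}. Rigidity for the corresponding real equation is studied in \cite{DFGQ26}.

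We do not address smoothness of the solutions, or the borderline value $\lambda=\lambda_*$.

Section \ref{sec:prelim} recalls the potential theory that we use. Section \ref{sec:flow} studies the flow, with one algebraic inequality postponed to Appendix \ref{app}. Theorem \ref{thm:A} is proved in Section \ref{sec:A}, and Theorem \ref{thm:B} in Section \ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma_k$ be the convex cone of Hermitian matrices with $\sigma_1,\dots,\sigma_k>0$. Define $T(B)$ by $d\sigma_k=\tr(T(B)\,dB)=T^{i\bar j}dB_{i\bar j}$. The matrix $T(B)$ commutes with $B$, satisfies $\tr(T(B)B)=k\sigma_k(B)$, and is positive definite on $\Gamma_k$. If $B\in\overline\Gamma_k$ and $B'\ge B$, then $B'\in\overline\Gamma_k$ and $\sigma_k(B')\ge\sigma_k(B)$. For smooth $u$, the tensor $T(u_{i\bar j})$ is divergence free in both indices.

We abbreviate $\sigma_k(u)=\sigma_k(u_{i\bar j})$, $\Delta u=\sum u_{i\bar i}$ and $|\partial u|^2=\sum|u_i|^2$. A subharmonic function is \emph{$k$-subharmonic} if its mollifications have complex Hessian in $\overline\Gamma_k$.

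\begin{definition}\label{def:domain}
A bounded domain $\Omega$ is \emph{strongly $k$-pseudoconvex} if it has a defining function $\rho\in C^\infty(\overline\Omega)$, with $d\rho\neq0$ on $\partial\Omega$, such that $(\rho_{i\bar j})\in\Gamma_k$ on $\overline\Omega$. It is \emph{strictly star-shaped} if, after a translation, $z\cdot\nu>0$ on $\partial\Omega$ for the outer normal $\nu$.
\end{definition}

For locally bounded $k$-subharmonic functions, $H_k$ is a positive measure which is weakly continuous under locally uniform convergence and obeys the comparison principle. We also use the following standard facts \cite{Blo05,Lu15}:
\begin{itemize}
\item functions which agree outside a compact set have the same total mass;
\item if $u\le v$, then $\mathbf 1_{\{u=v\}}H_k(u)\le H_k(v)$;
\item if $\phi$ is continuous and its largest $k$-subharmonic minorant $P\phi$ is locally bounded, then $H_k(P\phi)$ is carried by $\{P\phi=\phi\}$.
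\end{itemize}

Let $\cE^0$ consist of the bounded $k$-subharmonic functions on $\Omega$ with zero boundary values and finite total mass. The class $\cE^1$ consists of the limits of decreasing sequences in $\cE^0$ with bounded energy.

\begin{theorem}[Lu \cite{Lu15}]\label{thm:lu}
The class $\cE^1$ is a convex cone, and it contains every $k$-subharmonic $v$ with $u\le v\le0$ for some $u\in\cE^1$. Furthermore:
\begin{enumerate}
\item Every $u\in\cE^1$ is a decreasing limit of functions in $\cE^0\cap C(\overline\Omega)$, and $E$ is continuous along decreasing sequences in $\cE^1$.
\item $E$ is a convex polynomial on each segment, and
\begin{equation}\label{eq:convex}
E(v)\ge E(u)+(k+1)\int(u-v)H_k(u).
\end{equation}
\item The sets $\{E\le C\}$ are compact in $L^1_{\rm loc}$. In particular, $E$ is lower semicontinuous.
\item If $\mu$ is a positive Radon measure with $\cE^1\subset L^1(\mu)$, then $H_k(u)=\mu$ has exactly one solution in $\cE^1$. A function in $\cE^1$ is this solution if and only if it minimizes $\frac1{k+1}E(v)+\int v\,d\mu$.
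\end{enumerate}
\end{theorem}

\begin{theorem}[Dinew--Ko\l odziej \cite{DK14}]\label{thm:dk}
If $0\le g\in L^\infty(\Omega)$, then $H_k(u)=g\,dV$ has a $k$-subharmonic solution $u\in C(\overline\Omega)$ which vanishes on $\partial\Omega$.
\end{theorem}

\begin{lemma}\label{lem:trunc}
If $u\in\cE^0\cap C(\overline\Omega)$ and $t>0$, then
\[
E(\max\{u,-t\})=\int_\Omega\min\{|u|,t\}\,H_k(u).
\]
\end{lemma}

\begin{proof}
The Hessian measures of $u$ and $\max\{u,-t\}$ agree on the open set $\{u>-t\}$ and have the same total mass. They therefore give the same mass to $\{u\le-t\}$.
\end{proof}

We finish by describing the bubbles. Put
\[
\gamma=\frac nk,\qquad \alpha=\gamma-1,\qquad \kappa=\frac{2\alpha}{k+1},
\]
so that $\alpha q=n+\gamma$ and $k\kappa=2n/q$. Define
\[
U=-(1+|z|^2)^{-\alpha},\qquad U_\e(z)=\e^{-2n/q}\,U(z/\e)=-\e^\kappa(\e^2+|z|^2)^{-\alpha}.
\]
These functions are $k$-subharmonic and solve $\sigma_k(U_\e)=\binom nk\alpha^k|U_\e|^{q-1}$. Their energies and $L^q$ norms on $\CC^n$ do not depend on $\e$. We set
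\[
S=\frac{E(U)}{\|U\|_q^{k+1}}=\binom nk(\pi\alpha)^k\left(\frac{\Gamma(\gamma)}{\Gamma(n+\gamma)}\right)^{k/n},
\qquad c_*=\frac{k}{n(k+1)}\,S^{n/k}.
\]
For later use, note that for $a,b>0$,
\begin{equation}\label{eq:max}
\max_{t>0}\left(\frac{t^{k+1}}{k+1}a-\frac{t^q}qb\right)=\frac{k}{n(k+1)}\left(\frac a{b^{(k+1)/q}}\right)^{n/k}.
\end{equation}

\section{The fast diffusion flow}\label{sec:flow}

The goal of this section is the following estimate.

\begin{theorem}\label{thm:sob}
Let $D\subset\CC^n$ be a bounded open set, and let $u\in C(\overline D)$ be $k$-subharmonic in $D$ with $u=0$ on $\partial D$. Then for every $\tau\ge0$,
\[
S\,\big\||u|+\tau\big\|_{L^q(D)}^{k+1}\le\int_D(-u)H_k(u)+C_D\,\tau^{k+1},
\]
where $C_D$ depends only on $n$, $k$ and the diameter of $D$.
\end{theorem}

We first work on all of $\CC^n$. Write $\jz=(1+|z|^2)^{1/2}$. We call $u\in C^{1,1}_{\rm loc}(\CC^n)$ \emph{tame} if, for some constant $C$,
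\[
C^{-1}\jz^{-2\alpha}\le-u\le C\jz^{-2\alpha},\qquad |D^ju|\le C\jz^{-2\alpha-j}\quad(j=1,2).
\]
Equivalently, $u=-v^{-\alpha}$, where $v$ is comparable to $\jz^2$, $|Dv|\le C\jz$ and $|D^2v|\le C$. In this notation, the flow is
\begin{equation}\label{eq:flow}
\partial_tu=\cL(u):=\alpha v^{-\gamma}\big(v\Delta v-(n+\gamma)|\partial v|^2\big).
\end{equation}

If $w$ is tame and $k$-subharmonic, then $\sigma_k(w)=O(\jz^{-2n})$, so its energy on $\CC^n$ is finite. Mollifications of $w$ are $k$-subharmonic and uniformly tame, and their second derivatives converge almost everywhere. Inequality \eqref{eq:convex} also holds for such functions. Indeed, we may assume that they are smooth, and then along $w_t=w+t\chi$ integration by parts gives
\[
\frac d{dt}E(w_t)=-(k+1)\int\chi\,\sigma_k(w_t),\qquad
\frac{d^2}{dt^2}E(w_t)=(k+1)\int T^{i\bar j}(w_t)\chi_i\chi_{\bar j}\ge0.
\]
The boundary terms on $\{|z|=R\}$ are $O(R^{-2\alpha})$.

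\subsection{The integral inequality}

\begin{proposition}\label{prop:key}
If $w$ is tame and $k$-subharmonic, then $\int_{\CC^n}\cL(w)\,\sigma_k(w)\ge0$.
\end{proposition}

\begin{proof}
By dominated convergence, we may assume that $w=-v^{-\alpha}$ is smooth. Let $\zeta$ be the column vector with entries $v_i/\sqrt v$, and put
\[
A=(v_{i\bar j}),\qquad B=A-\gamma\zeta\zeta^*,\qquad G=|\partial v|^2,\qquad m=n+\gamma-1.
\]
Then $(w_{i\bar j})=\alpha v^{-\gamma}B$, so $B\in\overline\Gamma_k$. Write $\sigma=\sigma_k(B)$ and $T=T(B)$. We have $\cL(w)\sigma_k(w)=\alpha^{k+1}v^{-m}I$, where
\[
I=\sigma\big(\tr A-(m+1)|\zeta|^2\big)=\sigma\big(\tr B-n|\zeta|^2\big).
\]

We write $X\equiv X'$ if $v^{-m}(X-X')$ is the divergence of a smooth vector field of size $O(\jz^{1-2m})$. Since $m>n$, the integral of such a divergence over $\{|z|<R\}$ tends to zero as $R\to\infty$. The tensor $v^{\gamma-n}T$ is a constant multiple of $T(w_{i\bar j})$, and hence is divergence free. This gives
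\[
\partial_{\bar j}(v^{-m}T^{i\bar j})=-(2\gamma-1)v^{-m-1}T^{i\bar j}v_{\bar j},
\]
together with the conjugate identity. Set
\[
g=|\zeta|^2\,\zeta^*T\zeta,\qquad h=v^{-1}\operatorname{Re}\big(T^{i\bar j}G_iv_{\bar j}\big),\qquad
\mathcal D=\sum_l(v_l\partial_{\bar l}+v_{\bar l}\partial_l).
\]
Taking the divergences of $v^{-m}T^{i\bar j}G_i$, of $v^{-m-1}G\,T^{i\bar j}v_{\bar j}$ and of $v^{-m}\sigma\nabla v$, we find
\begin{equation}\label{eq:ibp}
\begin{aligned}
T^{i\bar j}G_{i\bar j}&\equiv(2\gamma-1)h,\\
h&\equiv2\gamma g-|\zeta|^2\tr(TA)=\gamma g-k\sigma|\zeta|^2,\\
\mathcal D\sigma&\equiv-2\sigma\tr A+2m\sigma|\zeta|^2=-2I-2\sigma|\zeta|^2.
\end{aligned}
\end{equation}

We can also compute $\mathcal D\sigma=T^{i\bar j}\mathcal DB_{i\bar j}$ pointwise. We have $\mathcal Dv=2G$, $\mathcal Dv_i=G_i$, and
\[
G_{i\bar j}=\mathcal Dv_{i\bar j}+\sum_lv_{il}v_{\bar j\bar l}+(A^2)_{i\bar j}.
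\]
With $a=\sum_lT^{i\bar j}v_{il}v_{\bar j\bar l}\ge0$, it follows that
\[
\mathcal D\sigma=T^{i\bar j}G_{i\bar j}-a-\tr(TA^2)-2\gamma h+2\gamma g.
\]
Comparing this with \eqref{eq:ibp},
\[
2I\equiv a+\tr(TA^2)-\gamma g-(k+2)\sigma|\zeta|^2.
\]
Now subtract $I/\gamma=\gamma^{-1}\sigma\tr B-k\sigma|\zeta|^2$, and expand
\[
\tr(TA^2)=\tr(TB^2)+2\gamma\,\zeta^*TB\zeta+\gamma^2g.
\]
In terms of $Z=TB-\gamma^{-1}\sigma\,\mathrm{Id}$, the result is
\[
\Big(2-\frac1\gamma\Big)I\equiv a+\tr(ZB)+2\gamma\,\zeta^*Z\zeta+\gamma(\gamma-1)|\zeta|^2\,\zeta^*T\zeta.
\]
The right-hand side is non-negative by Lemma \ref{lem:newton}. Multiply by $v^{-m}$ and integrate.
\end{proof}

\subsection{Estimates for the envelope}
For tame $u$, let $Pu$ be its largest $k$-subharmonic minorant on $\CC^n$. It exists because $CU\le u$ for large $C$. We put $\hat E(u)=E(Pu)$. The regularity argument below adapts the use of automorphisms by Bedford--Taylor \cite{BT76}.

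\begin{lemma}\label{lem:env}
Let $u$ be smooth and tame, and let $w=Pu$.
\begin{enumerate}
\item The function $w$ is tame, with a constant depending only on $n$, $k$ and the constant of $u$.
\item At almost every point where $\sigma_k(w)>0$, the functions $w$ and $u$ agree to second order.
\item If $u'$ is also smooth and tame, then
\[
\hat E(u)-\hat E(u')\le(k+1)\int(u'-u)\,\sigma_k(w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $CU\le w\le u$. Consider vector fields $\xi(z)=Mz+b$, where $M$ is the sum of a skew-Hermitian matrix and a real multiple of the identity, and $|M|+|b|\le1$. The flow $g_t$ of $\xi$ preserves $k$-subharmonicity. For $|t|\le1$, the first two $t$-derivatives of $u(g_tz)$ are bounded by $C|u(z)|$. Hence, for small $|t|$,
\[
u\circ g_t\le(1-C|t|)\,u,\qquad \tfrac12(u\circ g_t+u\circ g_{-t})\le(1-Ct^2)\,u.
\]
Replace $u$ by $w$ on the left-hand sides, and divide by the positive factors on the right. This produces $k$-subharmonic minorants of $u$. Both inequalities therefore hold with $w$ in place of $u$ throughout.

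Taking $\xi$ to be constant shows that $w$ is Lipschitz and semiconcave. Since $w$ is also subharmonic, it is $C^{1,1}$. At a point $z$ where $w$ has a second order Taylor expansion, we get $|\xi w|\le C|w|$ and $\xi(\xi w)\le C|w|$ for all $\xi$ as above. Given a unit vector $e$, we can choose $\xi$ with $\xi(z)=c\jz e$, where $c>0$ depends only on $n$. Thus
\[
|Dw|\le C\jz^{-1}|w|,\qquad D^2w(e,e)\le C\jz^{-2}|w|.
\]
As $\Delta w\ge0$, the second bound is two-sided.

(2) The measure $H_k(w)=\sigma_k(w)\,dV$ is carried by $\{w=u\}$. The first and second derivatives of the $C^{1,1}$ function $w-u$ vanish almost everywhere on its zero set.

(3) By \eqref{eq:convex},
\[
E(w)-E(Pu')\le(k+1)\int(Pu'-w)\,\sigma_k(w).
\]
Now use $Pu'\le u'$ and (2).
\end{proof}

\subsection{Monotonicity}

\begin{proposition}\label{prop:entire}
Let $u_0$ be smooth and negative, and equal to a positive multiple of $U$ outside a compact set. Then $\hat E(u_0)\ge S\|u_0\|_q^{k+1}$.
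\end{proposition}

\begin{proof}
{\bf Step 1:} We solve \eqref{eq:flow}. In terms of $v$ and of $\varrho=|u|^q=v^{-n-\gamma}$, it reads
\[
\partial_tv=v\Delta v-(n+\gamma)|\partial v|^2,\qquad
\partial_t\varrho=\frac1p\,\Delta\varrho^{\,p},\qquad p=1-\frac1{n+\gamma}.
\]
This is the fast diffusion equation on $\mathbb R^N$, $N=2n$, with $1-\frac2N<p<1$. In this range, non-negative integrable data have a unique global solution, and the flow preserves order and mass. Moreover, the $L^1$ distance from the solution to the Barenblatt solution of the same mass tends to zero as $t\to\infty$. See \cite{HP85,FK80,Vaz03}.

The Barenblatt solutions and their time translates have the form $v=b(t)|z|^2+c(t)$, where $b'=-\gamma b^2$ and $c'=nbc$. Let $u_t$ be the solution starting from $u_0$, and set $\mu=\|u_0\|_q/\|U\|_q$. Since $|x-y|^q\le|x^q-y^q|$ for $x,y\ge0$, there are $\e(t)>0$ with
\begin{equation}\label{eq:limit}
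\|u_t-\mu U_{\e(t)}\|_q\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}

Fix $t_0>0$. Comparison with two of the explicit solutions shows that $v$ is comparable to $\jz^2$ on $[0,t_0]$. For $R\ge1$, the function $R^{-2}v(Rz,t)$ solves the same equation. On $\{\frac12<|z|<4\}\times[0,t_0]$, it is bounded above and below, and its initial values are bounded in every $C^j$, uniformly in $R$. The equation for $\varrho$ is uniformly parabolic there and in divergence form. Local H\"older and Schauder estimates \cite{LSU68}, applied on these annuli and on a fixed ball, show that $v$ is smooth and that $|D^jv|\le C_j\jz^{2-j}$ on $[0,t_0]$. Thus the $u_t$ are uniformly tame on $[0,t_0]$, and $|\partial_t^2u_t|\le C\jz^{-2\alpha}$.

\smallskip\noindent{\bf Step 2:} We show that $\hat E(u_t)$ is non-increasing. Let $0\le t'<t\le t_0$ and $w=Pu_t$. By Lemma \ref{lem:env} (1), (3) and Taylor's formula,
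\[
\hat E(u_t)-\hat E(u_{t'})\le-(k+1)(t-t')\int\cL(u_t)\,\sigma_k(w)+C(t-t')^2.
\]
By Lemma \ref{lem:env} (2), we may replace $\cL(u_t)$ with $\cL(w)$ in the integral. The integral is then non-negative by Proposition \ref{prop:key}. Summing over partitions whose mesh tends to zero proves the claim.

\smallskip\noindent{\bf Step 3:} Write $V=\mu U_{\e(t)}$. By Step 2, \eqref{eq:convex} and $Pu_t\le u_t$,
\[
\hat E(u_0)\ge E(Pu_t)\ge E(V)+(k+1)\int(V-u_t)\,\sigma_k(V).
\]
Here $E(V)=S\|u_0\|_q^{k+1}$, and the norm of $\sigma_k(V)$ in $L^{q/(q-1)}$ does not depend on $t$. By \eqref{eq:limit}, the last integral tends to zero.
\end{proof}

\subsection{Bounded domains}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
We may assume that $\tau>0$ and $0\in D$. Choose $c$ so that $cU\le-2$ on $D$. Let $\psi=\chi(cU)$, where $\chi$ is smooth, convex, and equal to $\max\{x,-1\}$ outside $[-\frac32,-\frac12]$. Then $\psi$ is tame and $k$-subharmonic. It equals $-1$ on $D$, and $cU$ near infinity. Put $C_D=E(\psi)$.

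Given $\delta>0$, take a smooth concave function $\theta$ with $\theta(x)=0$ for $x\ge-\delta$ and $\theta(x)=x+2\delta$ for $x\le-3\delta$. Let $u^\e\ge u$ be the standard mollifications of $u$. For small $\e$, the function $\varphi=\theta(u^\e)$ extends by zero to a smooth function supported in the compact set $\{u\le-\delta\}$.

For $0\le t\le1$, let $w_t=P(\tau\psi+t\varphi)$. Almost everywhere on $\{\varphi\ne0\}\cap\{\sigma_k(w_t)>0\}$, Lemma \ref{lem:env} (2) gives
\[
(w_t)_{i\bar j}=t\varphi_{i\bar j}\le t\,\theta'(u^\e)\,u^\e_{i\bar j}.
\]
Since $0\le\theta'\le1$, we get $\sigma_k(w_t)\le t^k\sigma_k(u^\e)$ almost everywhere on $\{\varphi\neq0\}$. By Lemma \ref{lem:env} (3), for $t'<t$,
\[
E(w_t)-E(w_{t'})\le(k+1)(t-t')\,t^k\int|\varphi|\,\sigma_k(u^\e).
\]
Sum over fine partitions of $[0,1]$, and apply Proposition \ref{prop:entire} to $\tau\psi+\varphi$. This yields
\[
S\,\big\||\varphi|+\tau\big\|_{L^q(D)}^{k+1}\le E(w_1)\le C_D\tau^{k+1}+\int|\varphi|\,\sigma_k(u^\e).
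\]
As $\e\to0$, the last integral converges to $\int|\theta(u)|H_k(u)\le\int|u|H_k(u)$. Finally, let $\delta\to0$.
\end{proof}

\begin{corollary}\label{cor:split}
For all $u\in\cE^1$ and $t\ge0$,
\[
E(u)\ge E(\max\{u,-t\})+S\,\big\|(|u|-t)_+\big\|_q^{k+1}.
\]
In particular, $E(u)\ge S\|u\|_q^{k+1}$, and $\lambda_1>0$.
\end{corollary}

\begin{proof}
If $u\in\cE^0\cap C(\overline\Omega)$, then the difference of the two energies is $\int(|u|-t)_+H_k(u)$, by Lemma \ref{lem:trunc}. Apply Theorem \ref{thm:sob} to $u+t$ on $D=\{u<-t\}$, with $\tau=0$. The general case follows from Theorem \ref{thm:lu} (1) and monotone convergence.
\end{proof}

\section{The noncritical case}\label{sec:A}

Throughout this section, $0<\lambda<\Lambda$. We write
\[
f(x)=|x|^{q-1}+\lambda|x|^{s-1},\qquad F(x)=\frac{|x|^q}q+\frac{\lambda|x|^s}s,
\]
and we set $X(u)=\int_\Omega|u|^q$ and $Y(u)=\int_\Omega|u|^s$. For $u\in\cE^1\setminus\{0\}$,
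\[
t^{-k}\frac d{dt}J(tu)=E(u)-t^{q-k-1}X(u)-\lambda t^{s-k-1}Y(u).
\]
This expression is positive for small $t$, and decreases strictly to $-\infty$. So $J(tu)$ increases up to a unique maximum point $t(u)$, which depends continuously on $(E(u),X(u),Y(u))$. It follows that $c_\lambda=\inf_\cN J$, where
\[
\cN=\{u\in\cE^1\setminus\{0\}\mid E(u)=X(u)+\lambda Y(u)\}.
\]
Every non-zero solution belongs to $\cN$. On $\cN$ we have
\begin{equation}\label{eq:nehari}
J(u)=\frac k{n(k+1)}X(u)+\lambda\Big(\frac1{k+1}-\frac1s\Big)Y(u).
\end{equation}
Moreover, $X$ has a positive lower bound on $\cN$. This follows from $(1-\lambda/\lambda_1)SX^{(k+1)/q}\le X$ when $s=k+1$, and from $SX^{(k+1)/q}\le X+C\lambda X^{s/q}$ when $s>k+1$.

We first prove a criterion which applies for all $n$ and $s$.

\begin{theorem}\label{thm:criterion}
If $c_\lambda<c_*$, then \eqref{eq:main} has a ground state.
\end{theorem}

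\begin{proof}
{\bf Step 1:} We show that the level $c_\lambda$ is attained. Let $u_j\in\cN$ satisfy $J(u_j)\to c_\lambda$. By \eqref{eq:nehari}, $X(u_j)$ is bounded, and hence so is $E(u_j)$. After passing to a subsequence, $u_j\to u\in\cE^1$ almost everywhere and in $L^s$, and $\|u_j-u\|_q^q\to\ell\ge0$. The Brezis--Lieb lemma \cite{BL83} gives $X(u_j)\to X(u)+\ell$.

For fixed $t$, bounded convergence gives $\max\{u_j,-t\}\to\max\{u,-t\}$ in $L^q$. Therefore
\[
\liminf_j\big\|(|u_j|-t)_+\big\|_q\ge\ell^{1/q}-\big\|(|u|-t)_+\big\|_q.
\]
Apply Corollary \ref{cor:split} to $u_j$, use lower semicontinuity on the truncations, and then let $t\to\infty$. We obtain
\[
\liminf_jE(u_j)\ge E(u)+S\ell^{(k+1)/q}.
\]
Since $J(tu_j)\le J(u_j)$, it follows that for every $t>0$,
\begin{equation}\label{eq:split}
c_\lambda\ge J(tu)+\eta(t),\qquad \eta(t):=\frac{t^{k+1}}{k+1}S\ell^{(k+1)/q}-\frac{t^q}q\ell.
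\end{equation}

Suppose that $\ell>0$. By \eqref{eq:max}, $\eta$ increases from $0$ to the value $c_*$, attained at some $t_1$. As $c_\lambda<c_*$, this forces $u\ne0$. At $t=\min\{t_1,t(u)\}$, both terms on the right of \eqref{eq:split} are positive and one of them is at least $c_\lambda$. This is a contradiction.

Hence $\ell=0$, and then $u\neq0$ by the lower bound for $X$ on $\cN$. After replacing $u$ with $t(u)u$, we have $u\in\cN$ and $J(u)=c_\lambda$.

\smallskip\noindent{\bf Step 2:} We show that $H_k(u)=f(u)\,dV$. Fix $w\in\cE^1$, and let $u_\e=(1-\e)u+\e w$ and $t_\e=t(u_\e)$. Then $t_\e\to1$ as $\e\to0^+$. By the convexity of $E$ and $F$,
\[
J(t_\e u_\e)\le J(t_\e u)+\e\left[\frac{t_\e^{k+1}}{k+1}\big(E(w)-E(u)\big)-t_\e\int f(t_\e u)\big(|w|-|u|\big)\right].
\]
Since $J(t_\e u_\e)\ge c_\lambda\ge J(t_\e u)$, the bracket is non-negative. Letting $\e\to0$ shows that $u$ minimizes
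\[
w\longmapsto\frac{E(w)}{k+1}+\int w\,f(u)
\]
on $\cE^1$. We have $f(u)\in L^{q/(q-1)}$ and $\cE^1\subset L^q$, so Theorem \ref{thm:lu} (4) applies.

\smallskip\noindent{\bf Step 3:} We show that $u\in C(\overline\Omega)$. For $t\ge1$, put
\[
\phi_t=(|u|-t)_+,\qquad y(t)=t\,|\{u<-t\}|^{1/q}.
\]
Both $\|\phi_t\|_q$ and $y(t)$ tend to zero as $t\to\infty$. On $\{u<-t\}$ we have $f(u)\le C(\phi_t^{q-1}+t^{q-1})$. Corollary \ref{cor:split} and \eqref{eq:convex} then give
\[
S\|\phi_t\|_q^{k+1}\le(k+1)\int\phi_tf(u)\le C\|\phi_t\|_q^q+C\,y(t)^{q-1}\|\phi_t\|_q.
\]
For large $t$ the first term on the right can be absorbed, leaving $\|\phi_t\|_q\le Cy(t)^{(q-1)/k}$.

Take $t_0$ large and $t_j=(2-2^{-j})t_0$. By Chebyshev's inequality,
\[
y(t_{j+1})\le\frac{t_{j+1}}{t_{j+1}-t_j}\|\phi_{t_j}\|_q\le C\,2^j\,y(t_j)^{(q-1)/k}.
\]
Since $(q-1)/k>1$ and $y(t_0)$ is as small as we wish, we get $y(t_j)\to0$. Thus $u\ge-2t_0$, and $f(u)$ is bounded. The continuous solution with density $f(u)$ from Theorem \ref{thm:dk} lies in $\cE^0$, so it equals $u$ by uniqueness.
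\end{proof}

It remains to estimate the level.

\begin{proposition}\label{prop:level}
We always have $c_\lambda\le c_*$. The inequality is strict if $n\ge k(k+1)$ or $s>s_*$.
\end{proposition}

\begin{proof}
We may assume that $\overline B_R\subset\Omega$, where $B_R$ is a ball about the origin. Fix $A>0$ with $A\rho<-R^{-2\alpha}$ on $\partial B_R$, and define
\[
w_\e=\begin{cases}U_\e&\text{on }B_R,\\ \max\{U_\e,A\e^\kappa\rho\}&\text{on }\Omega\setminus B_R.\end{cases}
\]
This function equals $U_\e$ near $\partial B_R$ and $A\e^\kappa\rho$ near $\partial\Omega$. It therefore belongs to $\cE^0$, and its total mass is $C\e^{k\kappa}$. Outside $B_R$ we have $|w_\e|\le R^{-2\alpha}\e^\kappa$. Consequently,
\begin{gather*}
E(w_\e)\le E(U)+C\e^{(k+1)\kappa},\qquad X(w_\e)=\|U\|_q^q+O(\e^{q\kappa}),\\
Y(w_\e)\ge\e^{k\kappa(q-s)}\int_{B_{R/\e}}|U|^s.
\end{gather*}
Also $Y(w_\e)\to0$ and $E(w_\e)\ge SX(w_\e)^{(k+1)/q}$, so $t(w_\e)$ stays bounded away from zero. By \eqref{eq:max},
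\[
c_\lambda\le c_*+C\e^{(k+1)\kappa}-c\,\lambda\,\e^{k\kappa(q-s)}\int_{B_{R/\e}}|U|^s
\]
for some $c>0$ independent of $\e$. Letting $\e\to0$ proves the first assertion.

If $s>s_*$, then $k(q-s)<k+1$, so the last term dominates for small $\e$. If $n\ge k(k+1)$, then $s\ge k+1\ge s_*$, and the only remaining case is $n=k(k+1)$ with $s=s_*=k+1$. There the two powers of $\e$ agree. However, $\alpha s=n$, so the integral grows like $\log(1/\e)$, and the last term dominates again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Proposition \ref{prop:level} with Theorem \ref{thm:criterion}.
\end{proof}

\section{The critical case}\label{sec:B}

We now assume that $n<k(k+1)$ and $k+1\le s\le s_*$. Put $r=nk/(n-k)$. The assumption on $n$ gives
\[
k+1<r<s_*<q.
\]
In this section, $c$ and $C$ are positive constants depending only on $n$, $k$, $s$ and $\Omega$. For a solution $u$, define $N\ge0$ by
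\[
N^k=\int_\Omega H_k(u).
\]
Both non-existence statements come from comparing $Y(u)$ with $N^{k+1}$ in two ways. The upper bound is the following.

\begin{lemma}\label{lem:weak}
Let $u$ be a solution. Then $\int|u|^k\le CN^k$ and $\int|u|^{k+1}\le CN^{k+1}$. If in addition $X(u)\le S^{n/k}$, then $Y(u)\le CN^{k+1}$.
\end{lemma}

\begin{proof}
Apply the Sobolev inequality to $\max\{u,-t\}$ and use Lemma \ref{lem:trunc}. This gives
\[
St^{k+1}|\{u<-t\}|^{(k+1)/q}\le tN^k,\qquad\text{that is,}\qquad |\{u<-t\}|\le C(N/t)^r.
\]
Since $k+1<r$ and $\Omega$ is bounded, the first two claims follow. For the third, we may assume that $N>0$. Splitting at a level $t$,
\[
\int|u|^{s_*}\le CN^rt^{s_*-r}+X(u)\,t^{s_*-q}.
\]
Choose $t^{q-r}=N^{-r}$. Both terms are then at most $CN^{r(q-s_*)/(q-r)}=CN^{k+1}$. Finally, $|u|^s\le|u|^{k+1}+|u|^{s_*}$.
\end{proof}

On a general domain, the lower bound comes from the remainder term in Theorem \ref{thm:sob}.

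\begin{proposition}\label{prop:low}
For small $\lambda>0$, there is no non-zero solution with $J(u)\le c_*$.
\end{proposition}

\begin{proof}
Let $u$ be such a solution, and write $M=\int|u|^{q-1}$. By \eqref{eq:nehari}, we have $X\le S^{n/k}$. Hence $M\le C$ and $X\le SX^{(k+1)/q}$. Since $u\in\cN$,
\[
E(u)-SX^{(k+1)/q}\le\lambda Y.
\]
On the other hand, for $0\le\tau\le1$, Theorem \ref{thm:sob} gives
\[
E(u)+C\tau^{k+1}\ge S(X+q\tau M)^{(k+1)/q}\ge SX^{(k+1)/q}+c\,\tau M.
\]
Taking $\tau$ to be a small fixed multiple of $M^{1/k}$, we conclude that $M^{(k+1)/k}\le C\lambda Y$.

Next, the equation and Lemma \ref{lem:weak} imply
\[
N^k=M+\lambda\int|u|^{s-1}\le(1+\lambda)M+\lambda\int|u|^k\le(1+\lambda)M+C\lambda N^k.
\]
Thus $N^k\le CM$ for small $\lambda$. Using Lemma \ref{lem:weak} once more,
\[
N^{k+1}\le C\lambda Y\le C\lambda N^{k+1}.
\]
As $N>0$, this is impossible for small $\lambda$.
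\end{proof}

On a star-shaped domain, the lower bound holds at every energy. For smooth solutions it follows from a Pohozaev identity as in \cite{Li16}. Our solutions are only continuous, so we derive it by a variational comparison.

\begin{proposition}\label{prop:poh}
Suppose that $\Omega$ is strictly star-shaped and $s=k+1$. Then every solution satisfies $N^{k+1}\le C\lambda Y(u)$.
\end{proposition}

\begin{proof}
{\bf Step 1:} We build a competitor. For small $\delta>0$, let $D=(1+\delta)^{-1}\Omega$. By strict star-shapedness, $D\Subset\Omega$ and $\rho\le-c_0\delta$ on $D$, for some $c_0>0$ depending only on $\Omega$ and $\rho$. Put $u_\delta(z)=u((1+\delta)z)$ on $D$, extended by zero. For $\tau>0$, put
\[
\psi=\frac\tau{c_0}\max\{\rho,-c_0\delta\}.
\]
Then $\psi=-\tau\delta$ on $D$. By Lemma \ref{lem:trunc}, $E(\psi)\le C\tau^{k+1}\delta$.

For $0\le t\le1$, let $w_t$ be the largest $k$-subharmonic minorant of $\psi+tu_\delta$ in $\Omega$. It lies above a multiple of $\rho$, so $w_t\in\cE^1$. Its Hessian measure is carried by the contact set. The obstacle is itself $k$-subharmonic on $D$, so $H_k(w_t)\le t^kH_k(u_\delta)$ there. By \eqref{eq:convex}, for $t'<t$,
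\[
E(w_t)-E(w_{t'})\le(k+1)\int(w_{t'}-w_t)H_k(w_t)\le(k+1)(t-t')\,t^k\int_D|u_\delta|H_k(u_\delta).
\]
Summing over fine partitions and rescaling, we obtain
\begin{equation}\label{eq:comp}
E(w_1)\le C\tau^{k+1}\delta+(1+\delta)^{2k-2n}E(u).
\end{equation}

\smallskip\noindent{\bf Step 2:} We test the equation. Since $|w_1|\ge|u_\delta|+\tau\delta\mathbf 1_D$, inequality \eqref{eq:convex} gives
\begin{equation}\label{eq:test}
\frac{E(w_1)-E(u)}{k+1}\ge\int\big(|u_\delta|-|u|\big)f(u)+\tau\delta\int_Df(u).
\end{equation}
The density $f(u)$ is bounded, so $u\ge A\rho$ for some $A$ by the comparison principle. Thus $\Delta u$ has finite mass, and the bounded function $u$ lies in $W^{1,2}_0(\Omega)$. In particular, $\|u_\delta-u\|_2=O(\delta)$. As $f$ is locally Lipschitz,
\begin{align*}
\int\big(|u_\delta|-|u|\big)f(u)&=\int\big(F(u_\delta)-F(u)\big)+O(\delta^2)\\
&=\big((1+\delta)^{-2n}-1\big)\int F(u)+O(\delta^2).
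\end{align*}
Combine this with \eqref{eq:comp} and \eqref{eq:test}, divide by $\delta$, and let $\delta\to0$:
\[
(k+1)\tau N^k-C\tau^{k+1}\le2n(k+1)\int F(u)-2(n-k)E(u)=2k\lambda Y(u).
\]
The equality uses $E(u)=X(u)+\lambda Y(u)$ and $s=k+1$. Now take $\tau$ to be a small fixed multiple of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The level $c_\lambda$ is non-increasing in $\lambda$. We claim that $c_\lambda<c_*$ when $\lambda$ is close to $\Lambda$. If $s>k+1$, then $\max_tJ(tu)\to0$ as $\lambda\to\infty$, for any fixed $u\neq0$. If $s=k+1$, apply \eqref{eq:max} to a minimizing sequence for $\lambda_1$. Since $Y\le CX^{(k+1)/q}$, this gives $c_\lambda\le C(\lambda_1-\lambda)^{n/k}$. The claim follows, and we may define
\[
\lambda_*=\inf\{\lambda\in(0,\Lambda)\mid c_\lambda<c_*\}<\Lambda.
\]
Part (1) now follows from Theorem \ref{thm:criterion}. The same theorem, together with Proposition \ref{prop:low}, shows that $\lambda_*>0$.

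For (2), let $\lambda<\lambda'<\lambda_*$, so that $c_\lambda=c_{\lambda'}=c_*$ by Proposition \ref{prop:level}. Suppose that $u$ is a ground state for $\lambda$. Raising the parameter to $\lambda'$ strictly lowers $\max_tJ(tu)$. This gives $c_{\lambda'}<c_*$, a contradiction.

Finally, suppose that $s=k+1$ and that $\Omega$ is strictly star-shaped. By Proposition \ref{prop:poh} and Lemma \ref{lem:weak}, every solution satisfies $N^{k+1}\le C\lambda N^{k+1}$. For small $\lambda$ this forces $N=0$, and hence $u=0$.
\end{proof}

\appendix
\section{A Newton-type inequality}\label{app}

\begin{lemma}\label{lem:newton}
Let $B\in\overline\Gamma_k$, and put $T=T(B)$ and $Z=TB-\frac kn\sigma_k(B)\,\mathrm{Id}$. Then for all $\zeta\in\CC^n$,
\[
\tr(ZB)+2\gamma\,\zeta^*Z\zeta+\gamma(\gamma-1)|\zeta|^2\,\zeta^*T\zeta\ge0.
\]
\end{lemma}

\begin{proof}
By continuity and unitary invariance, we may assume that $B\in\Gamma_k$ is diagonal. Then $T$ and $Z$ are diagonal, with entries $T_i>0$ and $Z_i$. Put $c=(n-k)/n=(\gamma-1)/\gamma$. We claim that
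\begin{equation}\label{eq:newton}
Z_i^2\le c\,T_i\,\tr(ZB)\qquad\text{for each }i.
\end{equation}
Granting this, each quadratic
\[
\tr(ZB)+2\gamma Z_it+\gamma(\gamma-1)T_it^2
\]
is non-negative on $\mathbb R$. For $\zeta\neq0$, the expression in the lemma is the average of these quadratics at $t=|\zeta|^2$, with weights $|\zeta_i|^2/|\zeta|^2$. The case $\zeta=0$ follows by continuity.

To prove \eqref{eq:newton}, let $b$ be the $i$-th eigenvalue of $B$, and let $e_j$ be the $j$-th elementary symmetric function of the other $n-1$ eigenvalues. Then $e_0,\dots,e_{k-1}>0$, $T_i=e_{k-1}$, and $\sigma_j(B)=e_j+be_{j-1}$. Set
\[
x=\frac{e_k}{e_{k-1}},\qquad y=\frac{\sigma_k(B)}{e_{k-1}}>0,
\]
so that $b=y-x$ and $Z_i=T_i(cy-x)$. Newton's inequalities in $n-1$ variables give
\[
(k+1)\frac{e_{k+1}}{e_{k-1}}\le\frac{k(n-k-1)}{n-k}\,x^2,\qquad e_1\ge\frac{k(n-1)}{n-k}\,x.
\]
The first holds for all real vectors. The second follows by chaining Newton's inequalities, using $e_0,\dots,e_{k-1}>0$.

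Since $\tr(TB^2)=\sigma_1\sigma_k-(k+1)\sigma_{k+1}$, we have $\tr(ZB)=c\,\sigma_1\sigma_k-(k+1)\sigma_{k+1}$. Therefore
\begin{align*}
\frac{\tr(ZB)}{T_i}&=c\,(e_1+y-x)\,y-(k+1)\frac{e_{k+1}}{e_{k-1}}-(k+1)(y-x)x\\
&\ge cy^2-2xy+\frac{x^2}c=\frac{(cy-x)^2}c,
\end{align*}
which is \eqref{eq:newton}.
\end{proof}

\begin{thebibliography}{DFGQ26}

\bibitem[\AA C20]{AC20} P. \AA hag and R. Czy\.z, \emph{Poincar\'e- and Sobolev-type inequalities for complex $m$-Hessian equations}, Results Math. 75 (2020).

\bibitem[BZ23]{BZ} P. Badiane and A. Zeriahi, \emph{A variational approach to the eigenvalue problem for complex Hessian operators}, preprint (2023).

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976).

\bibitem[BB10]{BB10} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010).

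\bibitem[B\l o05]{Blo05} Z. B\l ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier 55 (2005).

\bibitem[BL83]{BL83} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).

\bibitem[BL85]{BL85} H. Brezis and E. Lieb, \emph{Sobolev inequalities with remainder terms}, J. Funct. Anal. 62 (1985).

\bibitem[BN83]{BN83} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983).

\bibitem[CCL10]{CCL10} E. Carlen, J. A. Carrillo and M. Loss, \emph{Hardy--Littlewood--Sobolev inequalities via fast diffusion flows}, Proc. Natl. Acad. Sci. USA 107 (2010).

\bibitem[CM26]{CM26} H. Chen and L. Ma, \emph{Radial symmetry for the positive K\"ahler--Einstein Dirichlet problem on the ball}, arXiv:2611.21007.

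\bibitem[CGY96]{CGY96} K.-S. Chou, D. Geng and S.-S. Yan, \emph{Critical dimension of a Hessian equation involving critical exponent and a related asymptotic result}, J. Differential Equations 129 (1996).

\bibitem[CW01]{CW01} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001).

\bibitem[CLMZ26]{CLMZ26} J. Chu, Y. Liu, N. McCleerey and W. Zhang, \emph{Some variational problems for the complex Monge--Amp\`ere operator}, arXiv:2604.13421.

\bibitem[DFGQ26]{DFGQ26} W. Dai, J. Fu, C. Gui and G. Qin, \emph{Optimal rigidity results for the $k$-Hessian equation of Lane--Emden type}, arXiv:2608.04422.

\bibitem[DD02]{DD02} M. Del Pino and J. Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. 81 (2002).

\bibitem[DWZ26]{DWZ26} J. Deng, X.-J. Wang and B. Zhou, \emph{Moser--Trudinger inequalities and the complex Monge--Amp\`ere mean field equation}, arXiv:2611.22876.

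\bibitem[DK14]{DK14} S. Dinew and S. Ko\l odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE 7 (2014).

\bibitem[FK80]{FK80} A. Friedman and S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980).

\bibitem[HP85]{HP85} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem[LSU68]{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[Li16]{Li16} C. Li, \emph{A Poho\v zaev identity and critical exponents of some complex Hessian equations}, J. Partial Differ. Equ. 29 (2016); arXiv:1309.5623.

\bibitem[Lu15]{Lu15} C. H. Lu, \emph{A variational approach to complex Hessian equations in $\CC^n$}, J. Math. Anal. Appl. 431 (2015).

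\bibitem[Oba71]{Oba71} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971).

\bibitem[PS90]{PS90} P. Pucci and J. Serrin, \emph{Critical exponents and critical dimensions for polyharmonic operators}, J. Math. Pures Appl. 69 (1990).

\bibitem[STW07]{STW07} W. Sheng, N. S. Trudinger and X.-J. Wang, \emph{The Yamabe problem for higher order curvatures}, J. Differential Geom. 77 (2007); arXiv:math/0505463.

\bibitem[V\'az03]{Vaz03} J. L. V\'azquez, \emph{Asymptotic behaviour for the porous medium equation posed in the whole space}, J. Evol. Equ. 3 (2003).

\bibitem[Wan94]{Wan94} X.-J. Wang, \emph{A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. 43 (1994).

\end{thebibliography}
\end{document}
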